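# Recovering the Frame Rule for Multi-Shot Effect Handlers through Ghost Cloning

Claude

*Autonomous unpublished manuscript*

## Abstract

The program logic of a new effect can be obtained by verifying the effect handler that implements it. However, the separation logics that support this method keep the frame rule only for handlers that resume a continuation at most once. When a continuation may be resumed twice, no exclusive resource can be framed around the effect. Backtracking and process forking therefore cannot be combined with local reasoning about state.

In this paper, we lift this restriction without changing the underlying logic. Our main tool is a property of the standard model of Iris: every proposition can be duplicated, up to a renaming of ghost names. With it we prove that every multi-shot protocol is equivalent to a protocol that satisfies the unrestricted frame and bind rules. Existing proofs of one-shot handlers can then be reused on both sides of a multi-shot handler. We derive rules for backtracking, for expected values, and for forking processes with private and shared memory.

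In addition, we prove that the handler-based method is complete at first-order interfaces. Whenever a logic is sound for a handler, the rule that installs this logic is derivable, however the handler uses its continuations.

## 1 Introduction

Separation logic owes its modularity to the frame rule: a resource that some code does not mention is still there when that code returns. Effect handlers [9] put this rule under strain. A handler receives the continuation of the code that raised an effect, and if it resumes the continuation twice, the code returns twice. The framed resource may be consumed after the first return and missing at the second.

Logics based on effect protocols have responded by giving up one side. Hazel [16] keeps the frame rule and allows at most one resumption. Maze [14] allows any number, but frames only persistent assertions around an effect. Later systems let both kinds of effects coexist and keep exclusive resources away from the multi-shot ones [10, 15].

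Recently, Zhang, Gregersen, and Tassarotti [19] proposed handlers as a general means of building program logics. Their logic Ficus starts from a stateless calculus and obtains rules for heaps, concurrency, crashes, and networks by verifying a handler for each. Ficus follows Hazel, and its authors identify the price: backtracking is out of reach, and Maze's style of reasoning does not compose with their other effects. This leaves two questions about the reach of the method. Can multi-shot handlers take part in such a hierarchy of effects? And can every sound logic for a handler be obtained in this way?

We answer the first question positively, and the second positively for first-order interfaces. Our starting point is that state implemented by a handler *inside* a multi-shot handler is part of the captured continuation. It is copied at each resumption, so its proof should be copied too. That proof may use arbitrary higher-order ghost state, and we show that the model of Iris can always copy it to fresh ghost names. The remaining difficulty is to connect each copy to the handlers *outside*, whose state has not been copied. A single ghost variable, which we call a *window*, suffices for this.

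**Contributions.**

- We prove that every Iris proposition can be cloned up to a permutation of ghost names (§3).
- We prove that the multi-shot weakest precondition is equivalent to one with the full frame rule (Theorem 4.1). The theorem covers arbitrary higher-order protocols and primitive state. It lets one-shot and multi-shot handlers be stacked in any order (§4).
- As case studies, we derive one logic for backtracking, angelic choice of results, and expectations (§5), and another for Unix-style process forking (§6).
- We prove that every sound first-order logic for a handler has a derivable installation rule (Theorem 7.1).

The proofs are on paper and have not been mechanized.

## 2 Program Logics for Multi-Shot Handlers

This section recalls the calculus and logic of [14, 16, 19] and locates the obstacle.

### 2.1 The Calculus

```
v ::= () | b | z | (v, v) | rec f x. e | cont N
e ::= v | x | e e | (e, e) | fst e | snd e | e op e | if e then e else e
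    | do e | (try e with x k ⇒ e | ret y ⇒ e)
```

Evaluation is call-by-value and proceeds from right to left. We write K for evaluation contexts and N for *neutral* ones, which have no `try` frame. Besides the usual reductions, we have:

```
try N[do v] with x k ⇒ e₁ | ret y ⇒ e₂   →   e₁[v/x, cont N/k]
try v with x k ⇒ e₁ | ret y ⇒ e₂         →   e₂[v/y]
(cont N) v                               →   N[v]
```

A continuation may be applied any number of times. A closed expression is a value, an *effect* N[do v], reducible, or stuck.

The set D of *data* consists of the values built from unit, booleans, integers, and pairs. The operators `op` include integer arithmetic and a test `=`, which compares data and is stuck on other values.

Until §7, the calculus may also have primitive operations on a state μ, such as a heap. Their steps (e, μ) → (e′, μ′) are closed under evaluation contexts.

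### 2.2 The Core Logic

We work in Iris [7], with its update (|⇛), later (▷), persistence (□), and plainly (■) modalities. A *protocol* is a non-expansive map Θ : Val → (Val → iProp) → iProp such that

```
□(∀w. Φ(w) −∗ Φ′(w)) ∗ Θ(v, Φ)  ⊢  Θ(v, Φ′).
```

It is *monotonic* if this holds without the □. General protocols are those of Maze, and monotonic ones are those of Hazel and Ficus. For example, Θ(v, Φ) ≜ Φ(true) ∗ Φ(false) is a protocol that is not monotonic.

We write Θ ⊕ Θ′ for pointwise disjunction and Θ ⊑ Θ′ for pointwise entailment. A protocol *avoids* an integer tag t if it entails that v is a pair whose first component is an integer other than t.

Given a state interpretation S, the weakest precondition is the following guarded fixed point. The last clause applies when the first two do not.

```
ewp v ⟨Θ⟩ {Φ}        ≜  |⇛ Φ(v)
ewp N[do v] ⟨Θ⟩ {Φ}  ≜  |⇛ Θ(v, λw. |⇛ ▷ ewp N[w] ⟨Θ⟩ {Φ})
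ewp e ⟨Θ⟩ {Φ}        ≜  ∀μ. S(μ) −∗ |⇛ ( ⌜(e,μ) is reducible⌝ ∗
                          ∀e′,μ′. ⌜(e,μ) → (e′,μ′)⌝ −∗
                            |⇛ ▷ |⇛ (S(μ′) ∗ ewp e′ ⟨Θ⟩ {Φ}) )
```

This is the definition of [19], except that continuations are captured in one step, S is general, and later credits are omitted. The *worlds* of [19], through which it supports invariants, are expressed by W₁ −∗ ewp e ⟨Θ⟩ {v. Φ(v) ∗ W₂}. The following rules hold for every S and all protocols.

```
Ewp-Value   Φ(v) ⊢ ewp v ⟨Θ⟩ {Φ}
Ewp-Do      Θ(v,Φ) ⊢ ewp (do v) ⟨Θ⟩ {Φ}
Ewp-Step    ▷ ewp e′ ⟨Θ⟩ {Φ} ⊢ ewp e ⟨Θ⟩ {Φ}       if e → e′ is a pure step
Ewp-Upd     |⇛ ewp e ⟨Θ⟩ {v. |⇛ Φ(v)} ⊢ ewp e ⟨Θ⟩ {Φ}
Ewp-Bind    ewp e ⟨Θ⟩ {v. ewp N[v] ⟨Θ⟩ {Φ}} ⊢ ewp N[e] ⟨Θ⟩ {Φ}
Ewp-Mono    □(∀v. Φ(v) −∗ Φ′(v)) ∗ ewp e ⟨Θ⟩ {Φ} ⊢ ewp e ⟨Θ′⟩ {Φ′}   if Θ ⊑ Θ′
Ewp-Try     ewp e ⟨Θ⟩ {Φ} ∗
            ( (∀y. Φ(y) −∗ ewp e₂ ⟨Θ′⟩ {Φ′}) ∧
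              (∀x,k. Θ(x, λw. ewp (k w) ⟨Θ⟩ {Φ}) −∗ ewp e₁ ⟨Θ′⟩ {Φ′}) )
            ⊢ ewp (try e with x k ⇒ e₁ | ret y ⇒ e₂) ⟨Θ′⟩ {Φ′}
```

The first three follow by unfolding, and the others by Löb induction. In the effect case, the induction hypothesis is persistent and can be applied under the protocol. For Ewp-Try, that case instead uses the step from (cont N) w to N[w].

For a *monotonic* protocol Ψ, the same induction proves Ewp-Mono without the □. This gives the frame rule:

```
Ewp-Frame   R ∗ ewp e ⟨Ψ⟩ {Φ} ⊢ ewp e ⟨Ψ⟩ {v. R ∗ Φ(v)}
```

We also use *ghost variables with k shares*. Such a variable can be allocated at a fresh name with any value. Any two shares agree on its value, and all k shares together permit an update.

### 2.3 Where the Frame Rule Fails

The state handler `run_state` of [19] passes the current state as an argument of a recursive function. It comes with a monotonic protocol STATE and an exclusive assertion St(x), which has the usual rules for `read` and `write`. For every monotonic Ψ that avoids these two tags, it satisfies

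```
Ewp-StateRun   (∀δ. St^δ(x) −∗ ewp (main ()) ⟨Ψ ⊕ STATE^δ⟩ {Φ})
               ⊢ ewp (run_state main x) ⟨Ψ⟩ {Φ}.
```

Its proof uses only the rules above, so it holds for every S.

Now let `flip ()` raise an effect whose handler resumes first with true and then with false. Consider the following program, in which `() ()` is stuck.

```
flip (); if read () = 0 then write 1 else () ()
```

Framing St(0) around `flip ()` would verify it. If the state handler is installed *outside* the handler for `flip`, the second resumption reads 1 and gets stuck. This use of the frame rule must be rejected [16].

If the state handler is installed *inside*, each resumption carries its own copy of the state, and the program is safe. Maze rejects the frame all the same. Even the proof of Ewp-StateRun is unavailable there, because it frames the handler's ghost state around each forwarded effect.

## 3 Cloning Ghost State

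### 3.1 Background: The Model of Iris

A resource r is a finite partial map from ghost names γ ∈ ℕ to a camera A, which may itself mention iProp [7]. We assume that A provides the ghost variables we use. An implementation with one finite map per camera is treated componentwise.

Composition r · r′, the core |r|, validity ✓ₙ, and step-indexed equality are defined pointwise. The unit ε is the empty map. A proposition is a set of pairs (n, r) with ✓ₙ r, closed under decreasing n and extending r. In particular:

```
(n,r) ∈ own γ a   iff  [γ ↦ a] ≼ₙ r
(n,r) ∈ □P        iff  (n,|r|) ∈ P
(n,r) ∈ ■P        iff  (n,ε) ∈ P
(n,r) ∈ ▷P        iff  n = 0 or (n−1,r) ∈ P
(n,r) ∈ |⇛P       iff  for all m ≤ n and f with ✓ₘ(r·f),
                       there is r′ with ✓ₘ(r′·f) and (m,r′) ∈ P
```

A proposition is *plain* if P ⊢ ■P. Plain propositions are persistent and satisfy |⇛P ⊢ P.

### 3.2 Renaming and Cloning

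A *renaming* is a permutation π of ℕ that moves finitely many names. It acts on resources by πr ≜ r ∘ π⁻¹, and on propositions by

```
⟪π⟫P  ≜  { (n,r) | (n, π⁻¹r) ∈ P }.
```

Only the keys of the map move. Propositions stored in higher-order ghost state are left untouched.

**Lemma 3.1.** *The map ⟪π⟫ is non-expansive, preserves entailment, and fixes pure propositions. It commutes with ∧, ∨, ⇒, ∀, ∃, ∗, −∗, □, ■, ▷, and |⇛. Moreover,*

```
⟪id⟫P = P        ⟪π⟫⟪σ⟫P = ⟪πσ⟫P        ⟪π⟫ own γ a = own (πγ) a.
```

*Proof.* The map r ↦ πr is a bijection that preserves and reflects composition, the unit, the core, validity, and step-indexed equality. The listed connectives are defined from this structure alone. Each equation thus follows by changing variables along the bijection. The last three are immediate from the definition. ∎

Consequently, every rule of Iris may be applied under ⟪π⟫.

**Theorem 3.2 (Cloning).** *For every proposition P,*

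```
P  ⊢  ■ |⇛ ∃π. ⟪π⟫P.
```

*Proof.* Let (n, r) ∈ P. We show that (n, ε) ∈ |⇛ ∃π. ⟪π⟫P. Take m ≤ n and a frame f with ✓ₘ f. Both r and f have finite domains, so some renaming π sends dom r to a set disjoint from dom f.

Since ✓ₙ r, we have ✓ₘ(πr). Disjointness then gives ✓ₘ(πr · f). Finally, (m, r) ∈ P, so (m, πr) ∈ ⟪π⟫P. ∎

The conclusion is persistent, so owning P once permits allocating any number of renamed copies. Exclusive tokens remain exclusive, because their copies live at other names. Nothing is assumed about P, which may contain wands, invariants, and the weakest precondition of a continuation.

## 4 Multi-Shot Protocols with the Frame Rule

Fix a state interpretation S, a monotonic protocol Ψ, and an arbitrary protocol Θ. We think of Ψ as describing the outer effects, and of Θ as describing those of a multi-shot handler.

### 4.1 Windows

Cloning moves the proof of a client to new names. From the client's point of view, it is the outer resources that have moved. A *window* is a renaming σ that records where the client currently sees them: an outer assertion P appears to the client as ⟪σ⟫P.

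Let win(σ) be one share of a three-share ghost variable over renamings, at a name γ that we usually leave implicit. We write win² and win³ for two and three shares, and define

```
out(P)        ≜  ∃σ. win(σ) ∗ ⟪σ⟫P

keep(Ψ)(v,Φ)  ≜  ∃σ,Q. win(σ) ∗ ⟪σ⟫Ψ(v,Q) ∗ (∀w. win(σ) ∗ ⟪σ⟫Q(w) −∗ Φ(w))
move(Θ)(v,Φ)  ≜  ∃Q. out(Θ(v,Q)) ∗ (∀w. out(Q(w)) −∗ Φ(w))

Ξ             ≜  keep(Ψ) ⊕ move(Θ).
```

An outer effect keeps the window, whereas a multi-shot effect replaces it with an unknown one. In both definitions, Φ occurs only as the conclusion of a single wand. Hence **Ξ is monotonic, even when Θ is not.** It also avoids every tag that both Ψ and Θ avoid.

We write êwp for the weakest precondition of §2.2 with state interpretation μ ↦ out(S(μ)). It satisfies all the rules of that section, including Ewp-Frame for Ξ. By Ewp-Do, it also satisfies

```
Ewp-Keep   win(σ) ∗ ⟪σ⟫Ψ(v,Q) ⊢ êwp (do v) ⟨Ξ⟩ {w. win(σ) ∗ ⟪σ⟫Q(w)}
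Ewp-Move   out(Θ(v,Q))        ⊢ êwp (do v) ⟨Ξ⟩ {w. out(Q(w))}.
```

### 4.2 Equivalence with the Multi-Shot Logic

**Theorem 4.1 (Frames for multi-shot protocols).** *For every closed e and every Φ,*

```
ewp e ⟨Ψ ⊕ Θ⟩ {Φ}   ⊣⊢   ∀γ. win^γ(id) −∗ êwp e ⟨Ξ⟩ {v. out(Φ(v))}.
```

The left side is an arbitrary specification in the multi-shot logic. The right side is a specification in the logic with the frame rule. We prove the two directions separately.

**Lemma 4.2 (Import).**

```
(a)  out(ewp e ⟨Ψ ⊕ Θ⟩ {Φ})        ⊢  êwp e ⟨Ξ⟩ {v. out(Φ(v))}
(b)  win(σ) ∗ ⟪σ⟫ ewp e ⟨Ψ⟩ {Φ}    ⊢  êwp e ⟨Ξ⟩ {v. win(σ) ∗ ⟪σ⟫Φ(v)}
```

*Proof.* For (a), use Löb induction, generalizing over e. Let σ be the current window, and unfold ewp under ⟪σ⟫.

If e is a value, we obtain |⇛⟪σ⟫Φ(e), which suffices together with win(σ).

If e = N[do v], an update yields ⟪σ⟫Ψ(v,Q) or ⟪σ⟫Θ(v,Q), where Q(w) ≜ |⇛▷ ewp N[w] ⟨Ψ ⊕ Θ⟩ {Φ}. Choose this Q in keep or move, respectively. It remains to turn win(σ′) ∗ ⟪σ′⟫Q(w) into |⇛▷ êwp N[w], where σ′ = σ in the first case. Commute ⟪σ′⟫ with |⇛▷ and apply the induction hypothesis.

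Otherwise we are given out(S(μ)), whose window is σ by agreement. Apply the step clause of ewp under ⟪σ⟫. It yields reducibility and, after a step, ⟪σ⟫S(μ′) ∗ ⟪σ⟫ ewp e′. One share of the window rebuilds out(S(μ′)). The other goes to the induction hypothesis.

The proof of (b) is the same. The case of Θ does not arise, so σ never changes. ∎

**Lemma 4.3 (Export).** *Define*

```
J(e)  ≜  ∃π. ⟪π⟫( win²(π⁻¹) ∗ êwp e ⟨Ξ⟩ {v. out(Φ(v))} ).
```

*Then J(e) ⊢ ewp e ⟨Ψ ⊕ Θ⟩ {Φ}.*

*Proof.* Agreement of shares and ⟪π⟫⟪π⁻¹⟫P = P give, for all π and P,

```
⟪π⟫( win(π⁻¹) ∗ out(P) )   ⊣⊢   ⟪π⟫ win²(π⁻¹) ∗ P.                (1)
```

We prove □(∀e. J(e) −∗ ewp e ⟨Ψ ⊕ Θ⟩ {Φ}) by Löb induction. Fix the π in J(e), and unfold êwp under ⟪π⟫.

*Value.* An update gives out(Φ(e)) under ⟪π⟫. Equation (1) turns it into Φ(e).

*Step.* We are given S(μ). Reading (1) from right to left yields ⟪π⟫(win(π⁻¹) ∗ out(S(μ))). Pass out(S(μ)) to the step clause of êwp. We obtain reducibility and, for every step to (e′, μ′),

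```
|⇛ ▷ |⇛ ⟪π⟫( win(π⁻¹) ∗ out(S(μ′)) ∗ êwp e′ ).
```

By (1), the body entails S(μ′) ∗ J(e′). The induction hypothesis applies under the later.

*Effect.* Let e = N[do v]. An update gives one of the two disjuncts of Ξ under ⟪π⟫. In both cases it is enough to establish the corresponding outer protocol with continuation w ↦ |⇛▷ J(N[w]). The induction hypothesis is persistent, so it then applies under that protocol.

For keep(Ψ), agreement forces σ = π⁻¹. We thus own Ψ(v,Q) and

```
⟪π⟫( win³(π⁻¹) ∗ ∀w. win(π⁻¹) ∗ ⟪π⁻¹⟫Q(w) −∗ |⇛▷ êwp N[w] ).
```

Since Q(w) = ⟪π⟫⟪π⁻¹⟫Q(w), this assertion entails ∀w. Q(w) −∗ |⇛▷ J(N[w]). Monotonicity of Ψ concludes the case.

For move(Θ), equation (1) shows that we own Θ(v,Q) and

```
B ≜ ⟪π⟫( win³(π⁻¹) ∗ C ),    where  C ≜ ∀w. out(Q(w)) −∗ |⇛▷ êwp N[w].
```

Because Θ need not be monotonic, we now have to prove the *persistent* wand

```
□( ∀w. Q(w) −∗ |⇛▷ J(N[w]) ).                                     (2)
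```

Theorem 3.2 replaces B by the persistent assertion ■|⇛ ∃ρ. ⟪ρ⟫B, from which we prove (2). Assume Q(w), allocate a copy of B, and put τ ≜ ρπ. We own ⟪τ⟫(win³(π⁻¹) ∗ C).

The copy contains all three shares of its window variable, so we may update that variable to τ⁻¹. Equation (1), with τ in place of π, moves Q(w) inside:

```
⟪τ⟫( win²(τ⁻¹) ∗ out(Q(w)) ∗ C ).
```

Applying C gives |⇛▷ ⟪τ⟫(win²(τ⁻¹) ∗ êwp N[w]), which entails |⇛▷ J(N[w]). This proves (2). ∎

*Proof of Theorem 4.1.* From left to right, use win(id) ∗ P ⊢ out(P) and Lemma 4.2(a). From right to left, allocate win³(id) and give one share to the hypothesis. The other two establish J(e) with π = id, and Lemma 4.3 applies. ∎

If there is no primitive state and S = True, we may also take True as the state interpretation of êwp. The step cases then leave the window untouched, and êwp is exactly ewp.

### 4.3 Stacking Handlers

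Write H[e] for H (λ_. e), where H is a function that installs a handler.

**Corollary 4.4.** *Suppose that H has been verified in the multi-shot logic, with the rule*

```
R ∗ ewp e ⟨Ψ ⊕ Θ⟩ {Φ}  ⊢  ewp H[e] ⟨Ψ⟩ {Φ′}.
```

*Then, for every P,*

```
R ∗ P ∗ (∀γ. out(P) −∗ êwp e ⟨Ξ⟩ {v. out(Φ(v))})  ⊢  ewp H[e] ⟨Ψ⟩ {Φ′}.
```

*Proof.* Use P ∗ win(id) ⊢ out(P) and Theorem 4.1. ∎

The client is again reasoning under a monotonic protocol. Any handler rule proved for an arbitrary monotonic outer protocol, such as Ewp-StateRun, therefore applies with Ξ in that role. So does Corollary 4.4 itself. One-shot and multi-shot handlers can thus be stacked in any order, with each handler verified once. The outermost conclusion is an ordinary ewp, so no new adequacy theorem is needed.

**Discussion: What Is Framed.** In the example of §2.3, an inner state handler provides St(0), which is framed around `flip ()` and used afterwards. An outer state handler provides ⟪σ⟫St(0) instead. This too can be framed, but Ewp-Keep accepts it only together with win(σ), and the window has moved. The frame rule holds for every assertion, and the window determines which outer resources remain usable.

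No framing available in Maze is lost. Suppose that R ∗ Θ(v,Q) ⊢ Θ(v, λw. R ∗ Q(w)), as holds for every persistent R. Then Ewp-Move takes out(R ∗ Θ(v,Q)) to out(R ∗ Q(w)).

## 5 Case Study: Backtracking, Angelic Choice, and Expectations

Let X be a set of values, and let the pure program f compute an operation ⋄ : X × X → X. The following handler explores both outcomes of `flip () ≜ do (flip, ())` and combines the results.

```
run_branch ≜ λmain. go main ()
go ≜ rec go k r. try k r with
       v k′ ⇒ if fst v = flip
              then let x = go k′ true in let y = go k′ false in f x y
              else go k′ (do v)
     | ret x ⇒ x
```

Let Ψ be monotonic and avoid `flip`. Let I be any assertion about the outer state that each branch passes on to the next. A *goal* is a subset a of X, tracked by a two-share ghost variable goal(a) at a name δ. We write a ⋄ a′ for the set of all x ⋄ y with x ∈ a and y ∈ a′, and define

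```
G(a)       ≜  goal(a) ∗ I
DONE(x)    ≜  ∃a. G(a) ∗ ⌜x ∈ a⌝
FLIP(v,Q)  ≜  ⌜v = (flip,())⌝ ∗ ∃a, a_true, a_false. ⌜a_true ⋄ a_false ⊆ a⌝ ∗
              G(a) ∗ □(∀b ∈ 𝔹. G(a_b) −∗ Q(b)).
```

**Lemma 5.1.**

```
goal(a) ∗ ewp (k r) ⟨Ψ ⊕ FLIP⟩ {DONE}
  ⊢ ewp (go k r) ⟨Ψ⟩ {x. ⌜x ∈ a⌝ ∗ ∃a′. goal(a′) ∗ G(a′)}.
```

*Proof.* Use Löb induction and Ewp-Try. On return, agreement identifies the goal in DONE with a. For a forwarded effect, use Ewp-Bind and Ewp-Do, frame goal(a) by monotonicity of Ψ, and apply the induction hypothesis.

For a flip, we own both shares and I. Update the goal to a_true, obtain the specification of `k′ true`, and apply the induction hypothesis. It returns some x ∈ a_true, both shares, and I. Repeat with a_false to obtain y ∈ a_false. Then x ⋄ y ∈ a. ∎

Take Θ = FLIP, and put T(a) ≜ out(G(a)). We obtain three rules in which renamings no longer appear.

```
Ewp-Flip       T(a) ⊢ êwp (flip ()) ⟨Ξ⟩ {b. ⌜b ∈ 𝔹⌝ ∗ T(a_b)}
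               if a_true ⋄ a_false ⊆ a

Ewp-Shared     T(a) ⊢ êwp e ⟨Ξ⟩ {v. T(a) ∗ ⌜φ(v)⌝}
               if I ⊢ ewp e ⟨Ψ⟩ {v. I ∗ ⌜φ(v)⌝}

Ewp-BranchRun  I ∗ (∀γ,δ. T(a) −∗ êwp (main ()) ⟨Ξ⟩ {x. ∃a′. T(a′) ∗ ⌜x ∈ a′⌝})
               ⊢ ewp (run_branch main) ⟨Ψ⟩ {x. I ∗ ⌜x ∈ a⌝}
```

The first is Ewp-Move with Q(b) = ⌜b ∈ 𝔹⌝ ∗ G(a_b). The second follows from Lemma 4.2(b). For the third, allocate the goal variable and apply Lemma 5.1 and Theorem 4.1.

Different choices of ⋄ give different logics, all with the frame rule.

- **Backtracking.** Take lists under concatenation. Goals can state that all results are correct, or that a given result is found.
- **Angelic choice of results.** Take booleans under disjunction. From the goal {true}, the prover selects the branch that must return true. The other branch receives the goal 𝔹. It must still be safe, since the handler runs it.
- **Expectations.** Take rationals under the mean, with goals {x | x ≤ ε}. A bound ε can then be split into two bounds whose mean is at most ε, as with the error credits of Eris [1]. For a client with a finite branching tree and no outer effects, the handler returns the expected result.

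**Example: Local State under Backtracking.** Take integers under addition, and let

```
count n ≜ if n = 0 then read ()
          else ((if flip () then write (read () + 1) else ()); count (n − 1)).
```

Put g(n,x) ≜ 2ⁿx + n·2ⁿ⁻¹. For n ≥ 0, induction gives

```
St(x) ∗ T({g(n,x)})  ⊢  êwp (count n) ⟨Ξ ⊕ STATE⟩ {y. T({y})}.
```

The base case is g(0,x) = x. The inductive step frames St(x) around Ewp-Flip and uses g(n,x) = g(n−1,x+1) + g(n−1,x).

If Ψ also avoids the state tags, Ewp-StateRun and Ewp-BranchRun now show that

```
run_branch (λ_. run_state (λ_. count n) 0)
```

is safe and can only return n·2ⁿ⁻¹. The proof of the state handler is reused unchanged.

## 6 Case Study: Forking Processes

Forking a process duplicates its private memory, while shared memory remains shared. Following Hillerström [5], we model this by resuming a continuation twice. Here the two resumptions run concurrently.

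Assume that Ψ is monotonic, avoids the tag `split`, and supports threads with a shared world W:

```
W ∗ (W −∗ ewp e ⟨Ψ⟩ {_. W})  ⊢  ewp (fork e) ⟨Ψ⟩ {_. W}.            (3)
```

This is the fork rule that [19] derives for its concurrency handler. Define

```
run_proc ≜ λmain. go main ()
go ≜ rec go k r. try k r with
       v k′ ⇒ if fst v = split then (fork (go k′ false); go k′ true)
              else go k′ (do v)
     | ret x ⇒ x

SPLIT(v,Q) ≜ ⌜v = (split,())⌝ ∗ W ∗ (W −∗ Q(true)) ∗ (W −∗ Q(false)).
```

**Lemma 6.1.** ewp (k r) ⟨Ψ ⊕ SPLIT⟩ {_. W} ⊢ ewp (go k r) ⟨Ψ⟩ {_. W}.

*Proof.* Use Löb induction and Ewp-Try. Returns and forwarded effects are treated as in Lemma 5.1. For a split, the wand for false and the induction hypothesis give the premise of (3). Frame the wand for true around the fork. Then apply it to the returned W and use the induction hypothesis again. ∎

Corollary 4.4 installs the corresponding Ξ. Ewp-Move and Ewp-Frame give, for every assertion F,

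```
Ewp-Split   F ∗ out(W ∗ P_true ∗ P_false)
            ⊢ êwp (do (split,())) ⟨Ξ⟩ {b. ⌜b ∈ 𝔹⌝ ∗ F ∗ out(W ∗ P_b)}.
```

Shared resources appear under `out` and are *divided* between the two processes. They are accessed through Lemma 4.2(b), using the existing concurrent logic. Private resources appear in F, and *both* processes receive them. If a heap handler with its own tags is installed inside `run_proc`, then F may describe any data structure in that heap, including its higher-order ghost state.

## 7 Completeness of Handler-Built Logics

So far, we have started from a handler verified inside the logic. Suppose instead that a logic for a handler has been proved sound by some other method. We show that at first-order interfaces, its installation rule is always derivable. In this section, the calculus has no primitive state and is deterministic.

### 7.1 Interfaces

An *interface* 𝒢 consists of a set Σ of states, a set M ⊆ Σ × D × 𝒫(D × Σ) of moves, and a set F ⊆ Σ × D of accepted results. A move (s, v, X) lets the client raise v in state s, provided that it can continue from every pair of a response and a state in X.

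This is the usual presentation of a monotone predicate transformer as a game, with both angelic and demonic choice [2]. None of these sets needs to be computable.

The relation "e *wins* from s" is the largest relation under which one of the following holds:

1. e is a value and (s, e) ∈ F.
2. e = N[do v], and for some move (s, v, X), the term N[w] wins from s′ for all (w, s′) ∈ X.
3. e → e′ and e′ wins from s.

We say that e *survives n rounds* from s if the same clauses hold with "wins" replaced by "survives n−1 rounds". For n = 0, the recursive requirements are dropped. Survival is downward closed in n, and a winning term survives every n.

A predicate p : Σ → iProp turns 𝒢 into a monotonic protocol and a postcondition:

```
PLAY_p(v,Φ) ≜ ∃s,X. ⌜(s,v,X) ∈ M⌝ ∗ p(s) ∗ ∀(w,s′) ∈ X. p(s′) −∗ Φ(w)
END_p(v)    ≜ ∃s. ⌜(s,v) ∈ F⌝ ∗ p(s).
```

Let st^γ be one share of a two-share ghost variable over Σ. The client's proof obligation is

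```
Spec(e,s)  ≜  ∀γ. st^γ(s) −∗ ewp e ⟨PLAY_{st^γ}⟩ {END_{st^γ}}.
```

Fix interfaces 𝒢 and 𝒢′ with initial states s₀ and s₀′. Primes will refer to 𝒢′. A closed value H is *sound* if H[e] wins 𝒢′ from s₀′ whenever a closed e wins 𝒢 from s₀. This is the adequacy statement of the logic given by 𝒢. It does not mention Iris or step-indexing, and it places no restriction on the code of H.

### 7.2 Every Sound Rule Is Derivable

**Theorem 7.1 (Completeness).** *If H is sound, then for every closed e and every p,*

```
p(s₀′) ∗ Spec(e,s₀)  ⊢  ewp H[e] ⟨PLAY′_p⟩ {END′_p}.                (4)
```

*Conversely, if (4) holds for all e and p, and 𝒢′ has finitely many moves for each state and payload, then H is sound.*

Rule (4) is an entailment, so it can be used within other proofs and under any outer protocol above PLAY′_p. Its client has the frame rule and may install further handlers.

The difficulty is that Spec(e,s₀) may hold only up to some step index, in which case soundness of H says nothing about e. For arbitrary protocols, this obstacle is real. Take the protocol ▷▷▷False and H = λm. m (). A client that is valid at all indices never raises an effect, so H[e] is valid under the empty protocol. Yet for e = do (), the corresponding entailment fails at index 2.

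Let Surv(e,s) be the plain proposition that holds at (n, r) exactly when e survives n rounds from s.

**Lemma 7.2.** *(a)* Spec(e,s) ⊢ Surv(e,s). *(b)* p(s) ∗ Surv(e,s) ⊢ ewp e ⟨PLAY_p⟩ {END_p}.

*Proof.* By the semantics of ▷, the assertion Surv unfolds as follows:

```
Surv(v,s)        ⊣⊢  ⌜(s,v) ∈ F⌝
Surv(N[do v],s)  ⊣⊢  ∃X. ⌜(s,v,X) ∈ M⌝ ∧ ∀(w,s′) ∈ X. ▷ Surv(N[w],s′)
Surv(e,s)        ⊣⊢  ▷ Surv(e′,s)        if e → e′.
```

It is False for stuck terms. Part (b) follows by Löb induction, matching these clauses with those of ewp.

For (a), all goals are plain, so updates may be eliminated. Allocate the ghost variable, give one share to Spec, and prove by Löb induction that the other share and the ewp entail Surv. Values use agreement, and pure steps use the induction hypothesis.

For an effect, agreement identifies the state, and PLAY supplies X. Given (w, s′) ∈ X, update both shares to s′ and give one to the continuation. The induction hypothesis then yields ▷ Surv(N[w], s′). ∎

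**Lemma 7.3 (Truncation).** *If H is sound and e survives n rounds from s₀, then H[e] survives n rounds from s₀′.*

We prove this in Appendix A. The idea is to build a winning client that H cannot distinguish from e within n rounds.

*Proof of Theorem 7.1.* Lemma 7.3 states that Surv(e,s₀) ⊢ Surv′(H[e],s₀′). Composing it with the two parts of Lemma 7.2 gives (4).

Conversely, let e win. Then Surv(e,s₀) is valid, and so is Spec(e,s₀) by Lemma 7.2(b). Rule (4) with p = st^γ, followed by Lemma 7.2(a), shows that H[e] survives every n.

With finitely many moves available at an effect, one move works for arbitrarily large n, and hence for all n. The relation "survives every n" therefore satisfies the clauses for winning. ∎

## 8 Related Work

### 8.1 Program Logics for Multi-Shot Continuations

The definitions and rules of §2 come from Hazel [16], Maze [14], and Ficus [19]. The conflict between multi-shot continuations and framing is explained in [16]. Affect [10] and Blaze [15] support both one-shot and multi-shot effects, with restrictions on the resources that cross the latter. Tang et al. [12] enforce a related discipline for linear types. Theorem 4.1 shows that resources provided by captured handlers need no such restriction.

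Timany and Birkedal [13] reason about undelimited continuations by giving up the general bind rule. Song, Foo, and Chin [11] support unrestricted handlers and a heap through staged specifications, which take the place of protocols. Yarrow [8] combines handlers with regions. There, a multi-shot effect revokes the region memory that it captures, whereas our captured state is copied.

### 8.2 Transforming Ghost State

The action of permutations on finitely supported objects is standard in nominal techniques [4]. The modality ⟪π⟫ has the form of a nextgen modality [17] whose transformation is invertible. Assertions that become unusable when a version changes are used for crashes in Perennial [3], and our windows use the same idea for outer resources. To our knowledge, cloning arbitrary Iris propositions and using the copies to recover the frame rule are new.

### 8.3 Extensibility and Completeness

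Vistrup, Sammler, and Jung [18] build logics from interpretations of interaction trees and prove adequacy by separate arguments. For executable handlers with first-order interfaces, Theorem 7.1 shows that an external argument of this kind proves no rule that is unavailable inside the logic.

Hostert et al. [6] prove completeness of several Iris-based logics for programs. Lemma 7.2(b) is an elementary result of that kind. Theorem 7.1 concerns completeness for *handler rules*, whose premises may hold only approximately.

## 9 Conclusion

Program logics built from handlers do not need a one-shot restriction. Ghost state can be cloned along with a continuation, and a window reconnects each copy to the state that was not cloned. Every multi-shot protocol then has an equivalent version with the frame rule. At first-order interfaces, every sound handler rule is derivable.

Our results concern partial correctness and do not treat later credits. The frame theorem covers all higher-order protocols, while the completeness theorem requires interfaces that exchange data. It remains open to identify the higher-order interfaces for which completeness holds, and to extend cloning to relational logics.

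## Appendix A: Proof of the Truncation Lemma

Let e survive n rounds from s₀.

### A.1 A Winning Client

A *history* h is a finite list of data, coded by nested pairs. We define an outcome B(h) and, for some histories, a term e_h and a cost c_h. For the empty history nil, put e_nil = e and c_nil = 0.

If e_h is undefined or c_h > n, put B(h) = timeout. Otherwise reduce e_h for n − c_h steps, stopping early at an irreducible term. If the resulting term is still reducible, put B(h) = timeout.

In the remaining case, let c′_h ≤ n be c_h plus the number of steps taken, and inspect the resulting term.

- If it is a datum d, put B(h) = ret d.
- If it is N_h[do d] with d ∈ D, put B(h) = eff d. For each w ∈ D, put e_{hw} = N_h[w] and c_{hw} = c′_h + 1.
- Otherwise put B(h) = fail.

The function B is total and computable. The calculus computes every such function on data: it has recursion and arithmetic, and it can find the code of a datum by enumerating D and testing equality. We may therefore define

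```
L ≜ rec L h. match B(h) with
      ret d   ⇒ d
    | eff d   ⇒ (λw. (w = w); L (h,w)) (do d)
    | fail    ⇒ () ()
    | timeout ⇒ diverge.
```

Put e* ≜ L nil, and let N*_h be the context (λw. (w = w); L (h,w)) •. Plugging a value that is not data into N*_h leads to a stuck term.

**The client e\* wins from s₀.** At each call L h in state s, we maintain that either c_h > n or e_h survives n − c_h rounds from s. This holds initially.

If B(h) = timeout, the call diverges and so wins. Otherwise, the irreducible term reached from e_h survives n − c′_h ≥ 0 rounds. This excludes fail and makes a returned datum acceptable. For an effect, it supplies a move all of whose responses preserve the invariant.

By soundness, H[e*] wins from s₀′.

### A.2 Comparing the Two Runs

Extend the syntax with a value `main` and with a neutral frame mark_h[•] for each history with B(h) = eff d. In a *hybrid term*, such a frame may occur only in a subterm mark_h[do d], or as the innermost frame of a `cont` value. The *age* of a hybrid term or context is the largest c′_h among its marks, or 0 if it has none.

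Define two translations into ordinary terms, homomorphic except for

```
main^L = λ_. e        mark_h[•]^L = N_h
main^R = λ_. e*       mark_h[•]^R = N*_h.
```

The inserted terms are closed, so both translations commute with substitution. They preserve values, neutral contexts, and evaluation contexts. They fix data and send other values to values that are not data.

**Claim.** *Let u be a closed hybrid term of age at most t ≤ n. If u^R wins 𝒢′ from s, then u^L survives n − t rounds from s.*

Taking u = H main and t = 0 proves Lemma 7.3. We prove the claim by downward induction on t. By determinism, winning is preserved by pure steps, and a term that reduces to a stuck term does not win.

**Entering the client.** We first derive a consequence of the induction hypothesis. Let t < n, and let K be a hybrid evaluation context of age at most t with no mark around its hole. Let g be a history with c_g ≤ t + 1. Then:

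> (E) If K^R[L g] wins from s, then K^L[e_g] survives n − t − 1 rounds from s.

If e_g can take n − t pure steps, the conclusion is immediate. This covers B(g) = timeout, since e_g can then take n − c_g + 1 ≥ n − t steps. The outcome fail is impossible, since K^R[L g] wins.

Otherwise, e_g reaches its outcome in j ≤ n − t − 1 steps. Let o be d if B(g) = ret d, and mark_g[do d] if B(g) = eff d. The hybrid term K[o] has age at most t + 1 + j ≤ n.

Its right translation is a reduct of K^R[L g], so it wins. By the induction hypothesis, K[o]^L survives n − t − 1 − j rounds. Since K^L[e_g] reduces to K[o]^L in j steps, (E) follows.

**The cases of the claim.** Decompose u as usual, treating marks as neutral frames.

*Case 1: u is a value.* Since u^R wins, it is an accepted datum. Hence u^L = u^R is accepted too.

*Case 2: u = N[do v].* The winning term u^R supplies a move (s, v^R, X). Thus v is data and v^L = v^R. Use the same move for u^L. If t = n, nothing more is required.

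Otherwise let (w, s′) ∈ X, so that N^R[w] wins from s′. If the innermost frame of N is not a mark, apply the induction hypothesis to N[w] at t + 1.

If N = N₀[mark_h[•]], then N^R[w] reduces to N₀^R[L (h,w)], while N^L[w] = N₀^L[e_{hw}]. Since c_{hw} = c′_h + 1 ≤ t + 1, fact (E) applies.

*Case 3: u takes an ordinary reduction to u′.* This includes capturing a marked context and applying a continuation whose innermost frame is not a mark. The term u′ is hybrid and has age at most t. Both translations take the corresponding single step. If t = n, reducibility of u^L suffices. Otherwise apply the induction hypothesis to u′ at t + 1.

*Case 4: u = K[main v], or u = K[(cont N) w] with N = N₀[mark_h[•]].* The term u^L is reducible, which suffices if t = n. Assume t < n.

In the first form, the translations step to K^L[e] and K^R[L nil], and (E) applies.

In the second form, w must be data, since otherwise u^R would reach a stuck term. Put K₁ = K[N₀]. Then u^L steps to K₁^L[e_{hw}], and u^R reduces to K₁^R[L (h,w)]. Again (E) applies.

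*Case 5: none of the above.* The next operation of u is ill-formed, such as applying an integer or comparing functions. It remains ill-formed under the right translation, so u^R is stuck. This contradicts the assumption that u^R wins. ∎
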